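\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\OV}{\mathit{OV}}
\newcommand{\rank}{\mathrm{rank}}

\title{Maintaining the Reversal Distance in Polylogarithmic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The reversal distance of a signed permutation on $n$ elements can be computed in linear time, and a shortest sorting sequence can be found in nearly-linear time. To our knowledge, however, nothing better than linear time was known for updating the distance after a single reversal. The obstacle is maintaining the components and hurdles of Hannenhalli and Pevzner [J.~ACM'99], a task that the fast sorting algorithms of Dudek, Gawrychowski, and Starikovskaya [SOSA'24] and of Swenson avoid by backtracking. We give a deterministic data structure that maintains the components, the hurdles, and the exact distance under arbitrary reversals in $\Oh(\log^2 n)$ worst-case time. At any moment, it finds the first reversal of a shortest sorting sequence in $\Oh(\log^3 n)$ time. We also show that an update requires $\Omega(\log n)$ time. The main tool is a fully dynamic connectivity structure for circle graphs.
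\end{abstract}

\section{Introduction}

A chromosome is commonly modelled as a signed permutation, which records the order and the direction of its genes. A reversal inverts a segment of the permutation and changes the signs inside it. The reversal distance $d(\pi)$ is the least number of reversals that turn $\pi$ into a fixed target, which we take to be $(1,2,\ldots,n)$. A reversal is \emph{sorting} if it decreases the distance.

Many computations on genomes do not follow one shortest sequence. A local search for an ancestor, a Markov chain over rearrangement histories, and a simulation of evolution all apply reversals of their own choosing. After every step they need to know the new distance, and often which step would decrease it.

Hannenhalli and Pevzner~\cite{HP} expressed $d(\pi)$ through the cycles of the breakpoint graph and the arrangement of the components of the overlap graph, and derived a polynomial-time sorting algorithm. Berman and Hannenhalli~\cite{BH} found a sorting reversal in $\Oh(n\alpha(n))$ time, and Kaplan, Shamir, and Tarjan~\cite{KST} in $\Oh(n)$ time. Bader, Moret, and Yan~\cite{BMY} computed the distance in $\Oh(n)$ time. Kaplan and Verbin~\cite{KV} introduced data structures that maintain the permutation in sublinear time, but these do not maintain the components, and so cannot tell whether a reversal is sorting.

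Later progress went around this difficulty. Tannier, Bergeron, and Sagot~\cite{TBS} apply reversals without checking them, and repair the sequence when they get stuck. Their $\Oh(n^{3/2}\sqrt{\log n})$ running time was improved within the same framework to $\Oh(n\log^2 n/\log\log n)$ by Dudek, Gawrychowski, and Starikovskaya~\cite{DGS}, and to $\Oh(n\log n)$ by Swenson~\cite{Swe}. These algorithms build one complete sequence for one permutation, and they build it out of order. Swenson names online maintenance of the components as one of the two essential tasks in sorting by reversals. For arbitrary reversals, the best method we know of for this task is still recomputation in linear time.

\paragraph{Our result.}
We show that both the distance and the choice of a sorting reversal can be handled dynamically.

\begin{theorem}\label{thm:main}
A signed permutation $\pi$ on $n$ elements can be preprocessed in $\Oh(n\log^2 n)$ time into a deterministic data structure of size $\Oh(n\log n)$ that supports the following operations:
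\begin{enumerate}
\item apply any reversal to $\pi$ and report $d(\pi)$, in $\Oh(\log^2 n)$ worst-case time;
\item if $d(\pi)>0$, report a sorting reversal for $\pi$, in $\Oh(\log^3 n)$ worst-case time.
\end{enumerate}
\end{theorem}

In particular, we can test whether a given reversal is sorting in $\Oh(\log^2 n)$ time. Transpositions and exchanges of blocks are also supported, since each consists of $\Oh(1)$ reversals. The update time is within a logarithmic factor of optimal.

\begin{theorem}\label{thm:lower}
In the cell-probe model with cells of $\Theta(\log n)$ bits, maintaining $d(\pi)$ under reversals requires $\Omega(\log n)$ amortized time per reversal.
\end{theorem}

Alternating the two operations of Theorem~\ref{thm:main} sorts $\pi$ in nearly-linear time, and outputs the reversals in order with polylogarithmic delay. For a single static permutation this is slower than the algorithm of~\cite{Swe}, and we do not settle whether that bound can be improved.

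The main ingredient maintains the components of a circle graph under insertions and deletions of chords on $m$ fixed points. It takes $\Oh(\log^2 m)$ time per update and $\Oh(\log m)$ time per connectivity query. For general segments in the plane, the structures of~\cite{CPR,CH} have polynomial update time.

\paragraph{Our method.}
A reversal can change $\Theta(n^2)$ edges of the overlap graph. We therefore work with the overlap graph of the inverse permutation. It has the same components, by the connection with common intervals found by Bergeron, Heber, and Stoye~\cite{BHS}, and a reversal replaces only two of its chords. Even so, a single chord can merge $\Theta(n)$ components, so the components have to be stored implicitly.

We use a binary tree over the endpoints. The components that straddle the middle of a node are nested, and the boundary of each satisfies one condition in the left half and one in the right half. The two halves see the straddling chords in different orders, and an update shifts one order against the other. We encode the right-hand condition by differences attached to the chords, and add these differences up in the \emph{left} order. The sum is correct wherever the two orders agree on a prefix, and a penalty term excludes all other places. The boundaries then become the minima of a single prefix sum, in which an update changes $\Oh(1)$ terms. Detecting common intervals as zeros of a nonnegative function goes back to Uno and Yagiura~\cite{UY}, and our nodes pass information to their parents in the manner of Overmars and van Leeuwen~\cite{OvL}.

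To find a sorting reversal, we try a candidate. If it creates an all-white component, we take the next candidate from that component, an idea used in~\cite{BH,TBS}. We cannot afford to scan the component. Instead, we show that it is confined to two intervals of positions, and that two suitable candidates halve one of them.

\section{Preliminaries}

This section recalls the theory of Hannenhalli and Pevzner and transfers it to a diagram whose points never move. The operations we need on that diagram are collected in Theorem~\ref{thm:interface}.

\paragraph{Chord diagrams.}
A \emph{diagram} is a linearly ordered set of points with a family of disjoint pairs of points, called \emph{chords}. Two chords \emph{cross} if their endpoints alternate. A \emph{component} is a connected component of the crossing graph, and we identify it with the set of its endpoints. Its \emph{span} is the smallest interval containing it, and its \emph{start} is its first point.

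A set of points is \emph{closed} if no chord has exactly one endpoint in it. A \emph{circular interval} is an interval or the complement of one. The \emph{sides} of a component $K$ are the maximal nonempty circular intervals disjoint from $K$. The complement of the span is the \emph{outer} side, and the others are \emph{inner}.

\begin{fact}\label{fact:closed}
A closed circular interval contains every component that it meets. Spans and sides are closed. The spans of two distinct components are disjoint, or one lies in an inner side of the other component.
\end{fact}
\begin{proof}
Chords lying in disjoint circular intervals do not cross, which gives the first claim. A chord joining two sides of $K$ would separate the endpoints of $K$ without crossing any chord of $K$, which is impossible. Hence the sides are closed, and so is the span. Every other component thus lies in a single side of $K$, and the last claim follows.
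\end{proof}

\paragraph{Signed permutations.}
We extend $\pi$ by $\pi_0=0$ and $\pi_{n+1}=n+1$. These elements are positive and are never reversed. Each $x\in\{1,\ldots,n\}$ has two \emph{ends} $x^-$ and $x^+$, and there are two further ends $0^+$ and $(n+1)^-$. The \emph{value order} of the ends is $0^+,1^-,1^+,\ldots,n^-,n^+,(n+1)^-$. The \emph{position order} lists the ends along $\pi$, with $x^-$ before $x^+$ exactly when $x$ is positive.

An \emph{arc} is a pair $v_i=\{i^+,(i+1)^-\}$. It is \emph{black} if $i$ and $i+1$ have opposite signs, and \emph{white} otherwise. A \emph{gap} is a pair formed by the right end of $\pi_j$ and the left end of $\pi_{j+1}$. A pair that is both an arc and a gap is an \emph{adjacency}. Arcs and gaps together form $c(\pi)$ cycles, where an adjacency counts as a cycle. A reversal \emph{cuts} two gaps and replaces them with two new gaps on the same four ends. All other gaps remain.

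The \emph{position diagram} has the arcs as chords over the position order. Its crossing graph is the overlap graph $\OV(\pi)$. A component is \emph{bad} if it is not an adjacency and all its arcs are white. A side is \emph{occupied} if it contains a bad component. A \emph{hurdle} is a bad component with at most one occupied side. It is a \emph{superhurdle} if deleting it turns a non-hurdle into a hurdle, and \emph{simple} otherwise. Let $h(\pi)$ be the number of hurdles. Let $f(\pi)=1$ if $h(\pi)$ is odd and all hurdles are superhurdles, and $f(\pi)=0$ otherwise.

A reversal \emph{merges} two hurdles if it cuts one gap in each. It \emph{cuts} a hurdle if it cuts the two gaps that meet one of the hurdle's arcs.

\begin{theorem}[\cite{HP,KST,Ber}]\label{thm:HP}
We have $d(\pi)=n+1-c(\pi)+h(\pi)+f(\pi)$. Suppose that $h(\pi)\ge1$. If $h(\pi)$ is odd and $f(\pi)=0$, then cutting a simple hurdle is sorting. Otherwise, merging two hurdles is sorting, provided that $h(\pi)\le3$ or that they are not neighbors in the cyclic order of the hurdles by position.
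\end{theorem}

Let $u=\{p,q\}$ be a black arc, and let $\{p,\alpha\}$ and $\{q,\beta\}$ be the gaps meeting it. The reversal $\rho(u)$ cutting these gaps replaces them with $u$ and $\{\alpha,\beta\}$, so it increases $c(\pi)$ by one. Let $S(u)$ be the set of ends of the reversed elements. An arc other than $u$ is a neighbor of $u$ in $\OV(\pi)$ if and only if exactly one of its ends is in $S(u)$.

\begin{lemma}[\cite{HP,KST}]\label{lem:toggle}
The graph $\OV(\pi\cdot\rho(u))$ arises from $\OV(\pi)$ by complementing the edges and the colors within the set consisting of $u$ and its neighbors.
\end{lemma}

\begin{fact}\label{fact:bst}
We can apply a reversal, find the position and sign of an element, find the element at a position, and report $c(\pi)$, each in $\Oh(\log n)$ worst-case time.
\end{fact}
\begin{proof}
Store $\pi$ in a balanced tree with reversal flags~\cite{KV}. Store each cycle in such a tree as well (compare~\cite{LMN}). Replacing two gaps takes $\Oh(1)$ splits, flips, and joins.
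\end{proof}

\paragraph{The value diagram.}
The \emph{value diagram} has the gaps as chords over the value order. We \emph{mark} a gap if it is an adjacency or if its two elements have opposite signs. The next lemma is essentially the description of components by common intervals from~\cite{BHS}.

\begin{lemma}\label{lem:transfer}
The two diagrams have the same closed intervals, as sets of ends, and each closed interval has the same two extreme ends in both orders. They also have the same components, spans, and sides. A component is bad if and only if it contains no marked gap.
\end{lemma}
\begin{proof}
Call $\{x^-,x^+\}$ an element pair. The value order is a path that alternates between arcs and element pairs. The position order is a path that alternates between gaps and element pairs.

Let $X$ be a nonempty closed interval of the value diagram. Its size is even, so it is a union of arcs or a union of element pairs. In the second case the position path could never leave $X$, although $0^+\notin X$. Hence $X=\{a^+,\ldots,b^-\}$ is a union of arcs. It is also a union of gaps, so a maximal subpath of the position path inside $X$ can end only at $a^+$ and $b^-$. There is therefore exactly one such subpath, and $X$ is a closed interval of the position diagram. The subpath begins with the right end of an element and finishes with a left end, so $a$ and $b$ have the same sign. The converse follows by exchanging the roles of arcs and gaps.

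By Fact~\ref{fact:closed}, two ends are in different components exactly when some closed interval contains just one of them. The span of $K$ is the smallest closed interval containing $K$, and the inner sides are the maximal closed intervals inside the span that avoid $K$. So all these notions coincide in the two diagrams.

Now list the ends of a component $K$ in value order. Two consecutive ends on this list form an arc, form an element pair, or are separated by an inner side. In the last two cases their elements have the same sign. So all arcs of $K$ are white if and only if all elements with an end in $K$ have the same sign. By the same argument in position order, this holds if and only if no gap of $K$ joins opposite signs. Finally, an adjacency is a component by itself.
\end{proof}

In any diagram with marked chords, we call a component \emph{bad} if it has no marked chord. A bad component is \emph{minimal} if its span contains no other bad component, and \emph{near-minimal} if its span contains exactly one other.

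\begin{theorem}\label{thm:interface}
A diagram on the points $1,\ldots,m$, initially without chords, can be maintained with $\Oh(m\log m)$ space and initialization time so that each of the following operations takes $\Oh(\log^2 m)$ worst-case time:
\begin{enumerate}
\item\label{op:update} insert or delete a marked or unmarked chord;
\item\label{op:comp} find the span of the component of a given endpoint, or the side of this component that contains a given point;
\item\label{op:bad} given a point $p$, find the first bad component starting at or after $p$, or the innermost bad component whose span contains $p$;
\item\label{op:small} count the minimal and the near-minimal components, find the $t$-th minimal component, or find the $t$-th minimal component that is not inside the span of a near-minimal one;
\item\label{op:leave} given an interval that is not closed, find a chord with exactly one endpoint in it.
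\end{enumerate}
Operation~\ref{op:comp} takes only $\Oh(\log m)$ time.
\end{theorem}

\section{Maintaining the components of a chord diagram}

In this section we prove Theorem~\ref{thm:interface}. A \emph{cut} is a half-integer, and $(x,y)$ denotes the set of points between cuts $x$ and $y$. Build a balanced binary tree over the points. A node $v$ corresponds to an interval $I_v$, which a cut $\mu$ divides into the intervals $L$ and $R$ of its children. The node \emph{owns} a chord or a component that lies in $I_v$ and meets both $L$ and $R$. Every chord and every component has exactly one owner. An owned component contains an owned chord, because chords inside $L$ do not cross chords inside $R$.

\paragraph{The components of one node.}
Fix $v$. List its chords as $e_1,\ldots,e_k$ by increasing distance of the left endpoint from $\mu$, and as $f_1,\ldots,f_k$ by increasing distance of the right endpoint from $\mu$. We call these the \emph{left} and the \emph{right order}. Put $X_i=\{e_1,\ldots,e_i\}$ and $Y_i=\{f_1,\ldots,f_i\}$.

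For a cut $x\le\mu$ with $(x,\mu)\subseteq L$, let $\ell(x)$ be the number of chords not owned by $v$ that have exactly one endpoint in $(x,\mu)$. The \emph{$i$-th left slot} consists of those $x$ for which $(x,\mu)$ contains exactly $i$ endpoints of owned chords. Let $a_i$ be the minimum of $\ell$ on this slot, and let $x_i$ be the minimizer closest to $\mu$. Define $r(y)$, the right slots, the minima $b_j$, and the minimizers $y_j$ symmetrically. Then $x_0=y_0=\mu$ and $a_0=b_0=0$.

If $x$ is in the $i$-th left slot and $y$ is in the $j$-th right slot, then the number of chords with exactly one endpoint in $(x,y)$ is
\begin{equation}\label{eq:boundary}
\ell(x)+r(y)+|X_i\mathbin{\triangle}Y_j|.
\end{equation}
Call $i$ \emph{tight} if $X_i=Y_i$ and $a_i=b_i=0$. In that case $(x_i,y_i)$ is closed. Let $0=i_0<i_1<\dots<i_t$ be the tight indices.

\begin{lemma}\label{lem:chain}
The node $v$ owns exactly $t$ components $K_1,\ldots,K_t$. The span of $K_s$ is $(x_{i_s},y_{i_s})$, and the chords of $K_s$ owned by $v$ are those in $X_{i_s}\setminus X_{i_{s-1}}$.
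\end{lemma}
\begin{proof}
Let $K$ be an owned component with span $(x,y)$. The span is closed and contains an owned chord of $K$. By~\eqref{eq:boundary}, $x$ and $y$ lie in slots with the same tight index $i_s>0$, and $\ell(x)=r(y)=0$. The closed interval $(x_{i_s},y_{i_s})$ is then contained in $(x,y)$ and meets $K$, so the two intervals are equal. No chord of $K$ is in $X_{i_{s-1}}$, since $K$ would then lie in a smaller closed interval.

Conversely, take a chord in $X_{i_s}\setminus X_{i_{s-1}}$. Its component lies in the closed interval $(x_{i_s},y_{i_s})$, so it is owned by $v$, and by the first part this interval is its span. Distinct components have distinct spans, so all these chords are in one component.
\end{proof}

To decide whether $K_s$ is bad, we must ignore the marks of the components nested inside it. Call an endpoint in $I_v$ \emph{open in $v$} if its component is not contained in $I_v$. Equivalently, it lies in no closed subinterval of $I_v$. Let $U_v$ be the set of these endpoints, and let $U_L$ and $U_R$ be the corresponding sets of the children. For an owned chord $e=e_i=f_j$, let $w(e)$ be the number of endpoints of marked chords in
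\[
\bigl(U_L\cap(x_i,x_{i-1})\bigr)\cup\bigl(U_R\cap(y_{j-1},y_j)\bigr).
\]

\begin{lemma}\label{lem:open}
We have
\[
K_s=\bigl(U_L\cap(x_{i_s},x_{i_{s-1}})\bigr)\cup\bigl(U_R\cap(y_{i_{s-1}},y_{i_s})\bigr)
\qquad\text{and}\qquad
U_v=(U_L\cup U_R)\setminus(x_{i_t},y_{i_t}).
\]
Moreover, $K_s$ is bad if and only if $w(e_i)=0$ for all $i_{s-1}<i\le i_s$.
\end{lemma}
\begin{proof}
A point of $I_v$ belongs to an owned component exactly when it is open in a child and its component lies in $I_v$. The spans of $K_1,\ldots,K_t$ are closed and nested, and $K_s$ avoids the span of $K_{s-1}$. This gives both equalities. Since $X_{i_s}\setminus X_{i_{s-1}}=Y_{i_s}\setminus Y_{i_{s-1}}$, the sum of $w$ over this set counts the marked endpoints of $K_s$.
\end{proof}

We do not store $U_v$ explicitly. Let $\rank_v(z)$ be the number of its points to the left of a cut $z$, and write $x^*=x_{i_t}$ and $y^*=y_{i_t}$. By Lemma~\ref{lem:open},
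\[
\rank_v(z)=
\begin{cases}
\rank_L(z) & \text{if } z\le x^*,\\
\rank_L(x^*) & \text{if } x^*\le z\le y^*,\\
\rank_L(x^*)+\rank_R(z)-\rank_R(y^*) & \text{if } y^*\le z.
\end{cases}
\]
We store $x^*$, $y^*$, $\rank_L(x^*)$, and $\rank_R(y^*)$ at $v$. At a leaf, the point is open exactly when it is an endpoint. Computing a rank, or selecting the point of a given rank, follows one downward path and takes $\Oh(\log m)$ time. We keep the same counters for the marked points of $U_v$.

\paragraph{One prefix sum for three conditions.}
An update can change the tightness of many indices, and we now encode tightness so that it changes few stored values. For $e=e_i=f_j$, let $\varepsilon^+(e)=1$ if $j>1$ and $f_{j-1}$ comes after $e$ in the left order. Let $\varepsilon^-(e)=1$ if $j<k$ and $f_{j+1}$ comes before $e$ in the left order. Otherwise these numbers are $0$. Define
\[
\delta(e)=(a_i-a_{i-1})+(b_j-b_{j-1})+(m+1)\bigl(\varepsilon^+(e)-\varepsilon^-(e)\bigr),
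\qquad F(i)=\delta(e_1)+\dots+\delta(e_i).
\]

\begin{lemma}\label{lem:F}
For all $0\le i\le k$ we have $F(i)\ge0$, with equality if and only if $i$ is tight.
\end{lemma}
\begin{proof}
Let $P(i)$ be the number of indices $1\le j<k$ with $f_{j+1}\in X_i$ and $f_j\notin X_i$. A pair in which $f_{j+1}$ precedes $f_j$ in the left order contributes $+1$ to $\varepsilon^+-\varepsilon^-$ at $f_{j+1}$, and $-1$ at $f_j$. Therefore
\[
F(i)=a_i+\sum_{j:\,f_j\in X_i}(b_j-b_{j-1})+(m+1)P(i).
\]
If $X_i=Y_i$, then $P(i)=0$ and the sum telescopes, so $F(i)=a_i+b_i$. Otherwise $P(i)\ge1$. The function $r$ changes by at most one between consecutive cuts, so $\sum_j|b_j-b_{j-1}|\le m$, and hence $F(i)\ge1$.
\end{proof}

The \emph{record} of $e=e_i=f_j$ consists of $x_i$, $y_j$, $\delta(e)$, and $w(e)$. It does not include the indices $i$ and $j$.

\begin{lemma}\label{lem:local}
Inserting or deleting a chord $g$ changes $\Oh(1)$ records at $v$. They belong to $g$ or to chords next to an endpoint of $g$ in the left or the right order.
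\end{lemma}
\begin{proof}
Consider the diagram in which $g$ is present, and an owned chord $e=e_i=f_j\ne g$. Let $N_L$ be the interval from the left endpoint of $e_{i+1}$ to that of $e_{i-1}$, inclusive. If one of these chords does not exist, extend $N_L$ to the corresponding boundary of $L$. Define $N_R$ symmetrically. It suffices to show that the record of $e$ is unchanged if $g$ has no endpoint in $N_L\cup N_R$.

The two left slots next to $e$ are then unchanged, and the contribution of $g$ to $\ell$ is the same on all their cuts. So $x_i$, $x_{i-1}$, and $a_i-a_{i-1}$ are unchanged. A closed subinterval of $L$ contains no endpoint of an owned chord. Hence, with or without $g$, any such interval that meets $(x_i,x_{i-1})$ lies in $N_L$, where closedness is not affected by $g$. So $U_L\cap(x_i,x_{i-1})$ is unchanged. The same holds on the right. Finally, $e$ keeps its neighbors in the right order, so $\varepsilon^+(e)$ and $\varepsilon^-(e)$ are unchanged.
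\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interface}]
At each node we store $\ell$ and $r$ in segment trees that support adding a constant on a range, and finding the first or last minimum of a range. These take $\Oh(m\log m)$ space in total. We store the owned chords and their records in two balanced trees with subtree sizes, one for each order.

The tree for the left order begins with a dummy $e_0$ with $\delta(e_0)=w(e_0)=0$. For the sequence in each subtree it stores:
\begin{itemize}
\item the sums of $\delta$ and of $w$;
\item the minimum sum of $\delta$ over a nonempty prefix;
\item the sums of $w$ over the shortest and over the longest minimizing prefix;
\item the number of pairs of consecutive minimizing prefixes with equal sums of $w$.
\end{itemize}
For a concatenation, these values follow in constant time from those of the two parts. By Lemma~\ref{lem:F}, the minimizing prefixes of $e_0,\ldots,e_i$ end exactly at the tight indices. By Lemma~\ref{lem:open}, the last value for this sequence counts the bad $K_s$ with $i_s\le i$. Thus one descent finds the nearest tight index on either side of a given index, counts the bad components up to an index, or selects one of them.

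The components whose span contains a point $p$ form a suffix of $K_1,\ldots,K_t$. Those starting at or after $p$ form a prefix. Both are located by searching the stored cuts $x_i$ or $y_j$. Every query of this kind at one node takes $\Oh(\log m)$ time.

\emph{Operation~\ref{op:update}.} Only the $\Oh(\log m)$ nodes whose interval contains an endpoint of the chord are affected, and we process them bottom-up. If $v$ owns the chord, we update its two balanced trees. Otherwise $\ell$ or $r$ changes by one on a range of cuts. We then recompute the $\Oh(1)$ records named in Lemma~\ref{lem:local}, each with $\Oh(1)$ range minimum queries and rank queries in the children. Finally we recompute $x^*$, $y^*$, and the stored ranks. This takes $\Oh(\log m)$ time per node.

\emph{Operation~\ref{op:comp}.} By Lemma~\ref{lem:open}, the component of an endpoint $p$ is owned by the lowest ancestor with $p\in(x^*,y^*)$. It is the first $K_s$ whose span contains $p$. The same lemma lets us find the cyclic predecessor and successor in $K_s$ of any point, using rank and selection in $U_L$ and $U_R$. They delimit the side of that point.

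\emph{Operation~\ref{op:bad}.} A component whose span contains $p$ is owned by an ancestor of $p$, so we query all the ancestors. For the other query, each node also stores the earliest start of a bad component owned in its subtree. We query the ancestors of $p$, and read this value at the $\Oh(\log m)$ subtrees that hang to the right of the path to $p$.

\emph{Operation~\ref{op:small}.} Call a component \emph{small} if it is minimal or near-minimal. We keep a global array with $+1$ at the start of each minimal component and $-1$ at the start of each near-minimal one. A segment tree over the array counts the entries of each kind and maintains maximum prefix sums. The next nonzero entry after a $-1$ is the $+1$ of the minimal component inside it. So the prefix sum first reaches $t$ at the $t$-th minimal component that is not inside a near-minimal one. All the required queries are now standard.

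It remains to update the array. Among the other bad components in the span of a bad component $K$, the two with the shortest spans (or all, if there are fewer) are small. Hence $K$ is minimal if there is no other small component in its span, and near-minimal if there is exactly one. Only the two innermost bad components of a node can be small. During an update, we first erase the entries of all affected nodes. When the bottom-up pass reaches $v$, the entries of its descendants are correct. We then classify its two innermost bad components, in this order, by counting the entries in their spans. This adds $\Oh(\log m)$ time per node.

\emph{Operation~\ref{op:leave}.} A segment tree stores the smallest and the largest partner of an endpoint in each range. If an interval is not closed, one of these two partners lies outside it.
\end{proof}

\section{Maintaining the distance}

We store $\pi$ as in Fact~\ref{fact:bst}, and its value diagram as in Theorem~\ref{thm:interface} with $m=2n+2$. Inserting the gaps one at a time takes $\Oh(n\log^2 n)$ time. A reversal deletes two chords and inserts two, and all other gaps keep their marks. By Theorem~\ref{thm:HP} and Lemma~\ref{lem:transfer}, the first part of Theorem~\ref{thm:main} follows from the next lemma.

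\begin{lemma}\label{lem:hurdles}
The values $h(\pi)$ and $f(\pi)$ can be computed with $\Oh(1)$ operations from Theorem~\ref{thm:interface}.
\end{lemma}
\begin{proof}
A \emph{guard} is a bad component with exactly two occupied sides, one of which contains exactly one bad component. We can test whether a given bad component $K$ is a hurdle or a guard with $\Oh(1)$ operations. Indeed, operation~\ref{op:bad} tells us whether a given side contains zero, one, or more bad components. Together with operation~\ref{op:comp}, it also finds the next occupied inner side. We stop after seeing three occupied sides.

Every minimal component is a hurdle. Any other hurdle has an occupied inner side, so its outer side is not occupied, and it is the bad component with the first start. Testing that component gives $h(\pi)$.

If there are at least two bad components, then $h(\pi)\ge2$: either two of them are minimal, or they are all nested and the outermost one is a second hurdle. So $f(\pi)=0$ when $h(\pi)\le2$. Assume that $h(\pi)\ge3$.

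Deleting a hurdle $W$ turns a non-hurdle $K$ into a hurdle exactly when $K$ is a guard and $W$ is the only bad component in a side of $K$. We then say that $K$ guards $W$. This is a bijection between guards and superhurdles, for the following three reasons.
\begin{itemize}
\item A bad component that is alone in a side of $K$ is a hurdle, because all other bad components lie in its side containing $K$.
\item A guard has only one such side, since otherwise there would be three bad components and two hurdles.
\item If $K$ guards $W$, then any third bad component has $K$ and $W$ in the same side, so it does not guard $W$.
\end{itemize}

It remains to count the guards. Every near-minimal component is one, since $h(\pi)\ge3$ forces its outer side to be occupied. A guard with at least two bad components in its outer side is near-minimal. So any other guard is among the first two bad components, and we test these directly. Then $f(\pi)=1$ exactly when $h(\pi)$ is odd and equals the number of guards.
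\end{proof}

\section{Finding a sorting reversal}

We can now \emph{test} a reversal in $\Oh(\log^2 n)$ time, by applying it, reading the distance, and undoing it. We show that $\Oh(\log n)$ tests suffice to find a sorting reversal.

Let $u=\{p,q\}$ be a black arc in a component $C$ of $\pi$. As before, $\rho(u)$ replaces the gaps $\{p,\alpha\}$ and $\{q,\beta\}$ with the \emph{new gaps} $u$ and $\{\alpha,\beta\}$. By Lemma~\ref{lem:toggle}, it splits $C$ and leaves the other components and their colors unchanged. We say that $u$ \emph{spoils} $W$ if $W\subseteq C$ is a bad component of $\pi\cdot\rho(u)$. The values $h$ and $f$ depend only on the bad components and the fixed value order. Hence $\rho(u)$ is sorting if $u$ spoils nothing.

Suppose that $u$ spoils $W$. Call a side of $W$ in $\pi\cdot\rho(u)$ \emph{special} if it contains a new gap. The \emph{territory} $T$ of $(u,W)$ is the set of all ends outside the special sides. We divide it in two ways. Its \emph{pieces} are its maximal circular intervals in value order. Its \emph{parts} are $J_1=T\cap S(u)$ and $J_2=T\setminus S(u)$.

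\begin{lemma}\label{lem:territory}
The following statements hold.
\begin{enumerate}
\item[(a)] The arc $u$ lies in a side $H$ of $W$. The gap $\{\alpha,\beta\}$ belongs to $W$ or lies in a side $H'\ne H$. Accordingly, $T$ has one piece or two pieces.
\item[(b)] $T\cap C=W$.
\item[(c)] An arc meets both parts if and only if it belongs to $W$ and is black in $\pi$. Such an arc exists.
\item[(d)] Each part is a nonempty circular interval in the position order of $\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
The arc $u$ is an adjacency of $\pi\cdot\rho(u)$, so it is not in $W$. A side that contains both new gaps, or neither, is also closed in the value diagram of $\pi$. It avoids $W$, and therefore avoids all of $C$. Since $u$ is in $C$, this proves (a) and (b).

Consider the cyclic position order of $\pi\cdot\rho(u)$. In it, the sides of $W$ are circular intervals by Lemma~\ref{lem:transfer}, and $S(u)$ meets its complement exactly at the two new gaps. So a side that is not special lies entirely inside or entirely outside $S(u)$. Sides are unions of arcs, and hence only arcs of $W$ can meet both parts. An arc of $W$ does so exactly when it is a neighbor of $u$ in $\OV(\pi)$. It is white after the reversal, so by Lemma~\ref{lem:toggle} this holds exactly when it is black in $\pi$. If there were no such arc, the reversal would change no edge incident to $W$. Then $W$ would be a component of $\pi$, contrary to $W\subsetneq C$. This proves (c).

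Each special side covers exactly one of the two places where $S(u)$ meets its complement. Removing the special sides therefore only trims these two circular intervals at their ends. Undoing the reversal mirrors $S(u)$ in place, which proves (d).
\end{proof}

The next lemma shows that a candidate taken from $W$ can spoil only something smaller. Its first step is the argument with complementations used in~\cite{TBS,DGS}.

\begin{lemma}\label{lem:nested}
Let $u'$ be an arc of $W$ that is black in $\pi$. Suppose that $u'$ spoils $W'$, and let $T'$ be the territory of $(u',W')$. Then $T'$ lies in a single piece of $T$. One part of $T'$ lies in $J_1$ and the other in $J_2$.
\end{lemma}
\begin{proof}
Put $\pi'=\pi\cdot\rho(u')$. We first show that $u$ is not in $W'$. Write $A(\cdot,\cdot)$ for the adjacency matrix of $\OV(\pi)$, with arithmetic modulo $2$. We have $A(u,u')=1$. Since $W$ is bad, $u'$ has a neighbor $x$ in $\OV(\pi\cdot\rho(u))$, and Lemma~\ref{lem:toggle} gives $A(u',x)+A(u,x)=1$. The arc $x$ is in $W$, so it is black in $\pi$ exactly when $A(u,x)=1$. Applying Lemma~\ref{lem:toggle} to $u'$, we see that in $\OV(\pi')$ the arc $x$ is black and adjacent to $u$. So the component of $u$ in $\pi'$ is not bad.

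Every gap of $\pi$ that does not meet $u$ lies within $H$, within $T$, or within $H'$ if that side exists. The two gaps cut by $\rho(u')$ have all their ends in $T\cup u$. Hence every gap of $W'$ also lies within $H$, $H'$, or $T$. If $H'$ exists, then the gap $\{p,\alpha\}$ survives in $\pi'$. It belongs to the component of $u$, and it crosses every chord that joins the two pieces of $T$. So no gap of $W'$ joins the two pieces. As $W'$ is connected, it lies within $H$, within $H'$, or within one piece.

Suppose that $W'$ lies within $H$ or $H'$. Then one side $Q$ of $W'$ contains all of $T$, and in particular it contains $u'$. The other new gap of $\rho(u')$ has its ends in $T\cup u$. It is not $u$ itself, since then $u'=\{\alpha,\beta\}$ would be an adjacency of $\pi\cdot\rho(u)$. So it meets $T$, and therefore lies in the closed set $Q$. This contradicts Lemma~\ref{lem:territory}(a) for $(u',W')$.

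Thus $W'$ lies in a piece $B$ of $T$. The complement of $B$ lies in one side of $W'$. This side contains $u$, so it is special by Lemma~\ref{lem:territory}(b) for $(u',W')$. Hence $T'\subseteq B$.

Each part of $T'$ is a circular interval of positions in $\pi$ that avoids $p$ and $q$. It cannot pass from $S(u)$ to its complement, so it lies in $J_1$ or in $J_2$. By Lemma~\ref{lem:territory}(c), some arc of $W'$ is black in $\pi$ and meets both parts of $T'$. This arc lies in $T\cap C=W$, so it also meets both $J_1$ and $J_2$.
\end{proof}

\begin{lemma}\label{lem:round}
Suppose that $\rho(u)$ is not sorting. In $\Oh(\log^2 n)$ time we can find a component $W$ spoiled by $u$, with the pieces and parts of its territory. Given $z_1\in J_1$ and $z_2\in J_2$, we can then find in $\Oh(\log^2 n)$ time an arc $u'$ of $W$ that is black in $\pi$. If $z_1$ and $z_2$ are in the same piece, then $u'$ lies in the segment of that piece from $z_1$ to $z_2$, inclusive.
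\end{lemma}
\begin{proof}
Apply $\rho(u)$ temporarily. Some component is spoiled, and by Lemma~\ref{lem:territory}(a) its span contains $p$ or $\alpha$. A bad component that is not spoiled is a component of $\pi$. If its span contains $p$ or $\alpha$, then it contains all of $C$, and it is longer than the span of any spoiled component. So we find the innermost bad components whose spans contain $p$ and $\alpha$, respectively, and take as $W$ the one with the shorter span. Operation~\ref{op:comp} gives the special sides, and thus the pieces. By Lemma~\ref{lem:transfer}, $\Oh(1)$ position queries locate the special sides in position order, which gives the parts.

Suppose that we know two ends in the same piece and in different parts. Binary search along the piece finds two consecutive ends between them that are in different parts, using $\Oh(\log n)$ position queries. The set $S(u)$ does not separate the two ends of an element, nor $(n+1)^-$ from $0^+$. So the two ends form an arc, and Lemma~\ref{lem:territory}(c) applies to it. This settles the case where $z_1$ and $z_2$ share a piece.

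Otherwise there are two pieces. Their union is closed in $\pi\cdot\rho(u)$, but neither piece is closed, because $W$ meets both. At least one piece is an ordinary interval, and operation~\ref{op:leave} applied to it returns a gap joining the two pieces. Both new gaps lie in special sides in this case, so the returned gap is not new. Its two ends are therefore in the same part, say $J_1$. One of them is in the piece of $z_2$, and we run the binary search between that end and $z_2$. Finally, we undo $\rho(u)$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main}]
We maintain the set of gaps that join opposite signs. Suppose first that it is nonempty. Then we know a negative element $x$, and binary search over $0,\ldots,x$ finds a black arc $u$. We proceed in rounds. A round tests $\rho(u)$ and reports it if it is sorting. Otherwise it replaces $u$ with the arc $u'$ from Lemma~\ref{lem:round}. By Lemma~\ref{lem:nested}, the parts of the successive territories form two decreasing chains of nonempty circular intervals.

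Let $T$ be the current territory, and choose $z_1$ and $z_2$ to be the middle ends of its parts in position order. We keep this choice as long as both ends stay in the territory, and we claim that this lasts for at most two rounds. If they are in different pieces, then the next territory misses one of them, because it lies in a single piece. If they are in the same piece $B$, then $u'$ lies between them in $B$. The next territory avoids $u'$, and it is contained in $B$ if it contains either end. So it misses one of them, or it has them in different pieces. This proves the claim.

When a middle end leaves the territory, its part shrinks to at most half of its size, and we choose new middle ends. The product of the sizes of the parts is always between $1$ and $m^2$. Hence there are $\Oh(\log n)$ rounds, which take $\Oh(\log^3 n)$ time in total.

Suppose now that all elements are positive and $d(\pi)>0$. Then there is a hurdle, and we test $\Oh(1)$ candidates from Theorem~\ref{thm:HP}. For merging, we list four hurdles, or all of them if $h(\pi)\le3$, and try every pair. Among any four hurdles, two are not cyclic neighbors.

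For cutting, we try the first bad component, and the first three minimal components that are not inside a near-minimal one. These candidates include a simple hurdle whenever $h(\pi)$ is odd and a simple hurdle exists. This is clear for $h(\pi)=1$. For $h(\pi)\ge3$, the proof of Lemma~\ref{lem:hurdles} shows that the minimal components inside near-minimal ones are superhurdles, that at most two other hurdles are superhurdles, and that a non-minimal hurdle is the first bad component. In every case one of the tested reversals is sorting.
\end{proof}

\appendix

\section{Proof of Theorem~\ref{thm:lower}}

P\u{a}tra\c{s}cu and Demaine~\cite{PD} proved that dynamic connectivity on $k$ vertices requires $\Omega(\log k)$ amortized probes per operation with cells of $\Theta(\log k)$ bits, even if the graph is always a disjoint union of paths. We simulate each operation with $\Oh(1)$ reversals and $\Oh(1)$ further probes.

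Let $n=4k$, and encode a permutation $\tau$ of $\{1,\ldots,2k\}$ as
\[
\pi=\bigl(1,\,-2\tau(1),\,3,\,-2\tau(2),\,\ldots,\,4k-1,\,-2\tau(2k)\bigr).
\]
The first gap is an adjacency, and every other gap joins opposite signs. By Lemma~\ref{lem:transfer}, there is no bad component. For each $i$, one gap connects the arcs $v_{2i-1}$ and $v_{2\tau(i)}$, and another connects $v_{2i}$ and $v_{2\tau(i)-1}$. So a cycle of $\tau$ contributes two to $c(\pi)$ if its length is even, and one if its length is odd. If $\tau$ has $c_{\mathrm{even}}$ cycles of even length and $c_{\mathrm{odd}}$ of odd length, then Theorem~\ref{thm:HP} gives
\[
d(\pi)=n-2c_{\mathrm{even}}-c_{\mathrm{odd}}.
\]
Exchanging $\tau(i)$ and $\tau(j)$, for $i<j$, takes four reversals: of the positions $[2i,2j]$, of $[2i+1,2j-1]$, and of the single positions $2i$ and $2j$. The exchange merges two cycles of $\tau$ if $i$ and $j$ are in different cycles, and splits their cycle otherwise.

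Give vertex $x$ the indices $2x-1$ and $2x$, which initially form a cycle of $\tau$. The initial permutation is fixed, so its preprocessing costs nothing in the cell-probe model. An inserted edge reserves one unused index at each of its vertices, which is possible because degrees are at most two. Both inserting and deleting the edge exchange the entries of $\tau$ at these indices. Exchanges for different edges commute, so the cycles of $\tau$ always correspond to the paths, and they all have even length.

To test whether two distinct vertices are connected, exchange the entries at one index of each, read $d(\pi)$, and undo the exchange. If the vertices are not connected, two even cycles merge and the distance increases by two. If they are connected, an even cycle splits into two even cycles or two odd cycles, and the distance does not increase. This answers the query and proves the theorem. \qed

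\end{document}
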